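\documentclass[aps,amsmath,amssymb,prl]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Exact classical transport at all times in two dimensional nonlinear quantum chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study energy transport in the two dimensional nonlinear quantum kicked rotor without variational or random phase approximations. For a local focusing response at the critical power, we prove that almost every orbit of the classical four dimensional standard map is followed forever, with exponentially decreasing error, by a suitably prepared solution. This holds for every nonzero kick potential of the model and every period. The energy of these states obeys the exact classical transport law, diffusive or anomalous, while their kinetic energy grows exponentially. No such state exists at lower power or with a diffusive nonlocal response.
\end{abstract}

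\pacs{05.45.Mt, 05.45.Yv, 03.75.-b}

\maketitle

Dynamical localization, the counterpart of Anderson localization in driven systems, is the best known limit to the quantum-classical correspondence. In the kicked rotor, a wave packet follows a chaotic orbit only up to the logarithmically short Ehrenfest time, and momentum diffusion is later stopped by interference \cite{FGP,review}. Whether interactions can lift these limits has been debated for three decades. Mean field simulations indicate that a weak nonlinearity replaces localization by subdiffusion \cite{Shep}, and delocalization by interactions has been observed with cold atoms \cite{exp}. A strong focusing nonlinearity offers another route, because it binds the wave into a soliton that moves like a particle. This was found numerically in one dimension by Benvenuto \emph{et al.} \cite{BCPS}, and in two dimensions by Brambila and Fratalocchi \cite{BF}. The latter authors reduced the dynamics to a four dimensional standard map with a Gaussian ansatz and, assuming random phases, obtained the classical diffusion coefficient. Such an ansatz, however, discards the radiation shed at every kick, and cannot decide whether the correspondence lasts. Rigorous results on soliton motion in general potentials cover long but finite times \cite{solitons}. Quadratic potentials are an exception, since a lens transformation removes them, and a repulsive parabola supports global solutions with exponentially growing kinetic energy \cite{lens}. In bounded potentials, solutions of critical power are known that collapse in finite time \cite{BCD}, and logarithmic concentration was recently obtained on the torus \cite{Chen}. Exponential heating has also been reported when the interaction itself is kicked \cite{GPmap}, although it does not persist for pulses of finite duration \cite{Duval}. None of these works gives a wave that tracks a chaotic orbit of a bounded potential indefinitely. The basic question is therefore whether nonlinearity can make the classical correspondence permanent.

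In this Letter, we prove that it can. We consider the model of Ref.~\cite{BF} on the plane:
\begin{equation}
\label{mod}
i\partial_t\psi+\nabla^2\psi+\mathcal N\psi+U\psi\,\delta_T(t)=0,\qquad (1-\sigma^2\nabla^2)\mathcal N=|\psi|^2,
\end{equation}
with $\mathbf r=(x,y)$, $U=\gamma(\cos x+\cos y)+\epsilon\cos(x+y)$ and chaos parameter $K=2\gamma T$. The comb $\delta_T$ multiplies $\psi$ by $e^{iU}$ at the times $t_n=nT$, $n\ge1$. We call $(t_n,t_{n+1})$ the $n$th flight. On each flight, solutions are continuous in $\Sigma=\{\psi\in H^1:\mathbf r\psi\in L^2\}$, and we use the standard local theory and virial identities in this space \cite{Caz}. We write $(u,v)=\int\bar uv$, $\|u\|^2=(u,u)$, $P=\|\psi\|^2$ for the power, $\hat{\mathbf p}=-i\nabla$, and $\langle\cdot\rangle$ for the normalized quantum average. For $\sigma=0$, each flight conserves the energy
\[
E[\psi]=\|\nabla\psi\|^2-\tfrac12\int|\psi|^4 .
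\]
The critical power is $P_c=\|Q\|^2$, where $Q$ is the Townes soliton, the positive radial solution of $\nabla^2Q-Q+Q^3=0$. Both $Q$ and $-Q'$ behave as $c_Qr^{-1/2}e^{-r}$ at infinity. The classical counterpart of Eq.~(\ref{mod}) is the map
\begin{equation}
\label{map}
\mathbf r_{n+1}=\mathbf r_n+\mathbf p_n,\qquad \mathbf p_{n+1}=\mathbf p_n+2T\nabla U(\mathbf r_{n+1}),
\end{equation}
and $\mathbf r_c(t)$ denotes the linear interpolation of the points $\mathbf r_n$. A central role is played by the astigmatism of a kick, that is, half the difference between the eigenvalues of the Hessian $\mathsf H$ of $U$:
\[
\alpha(\mathbf r)=\big[\tfrac14\gamma^2(\cos x-\cos y)^2+\epsilon^2\cos^2(x+y)\big]^{1/2}.
\]
We call an orbit \emph{admissible} if it is Lyapunov regular and $n^{-1}\sum_{k=1}^n|\ln\alpha(\mathbf r_k)|$ has a finite limit $\Lambda$. The map (\ref{map}) preserves volume on the four dimensional torus, and $\ln\alpha$ is integrable because $\alpha^2$ is a nonzero trigonometric polynomial. By the theorems of Oseledets and Birkhoff \cite{BP}, almost every orbit is therefore admissible. So is every periodic orbit on the torus that avoids the zeros of $\alpha$. Our result is the following.

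\emph{Let $\sigma=0$, $T>0$ and $(\gamma,\epsilon)\ne(0,0)$. For every admissible orbit there is a rate $\beta>0$ with the following property. For every $\kappa>0$, Eq.~(\ref{mod}) has a solution of power $P_c$, defined for all $t>0$, such that on every flight $n\ge0$}
\begin{gather}
\label{main}
\big\langle|\mathbf r-\mathbf r_c(t)|^2\big\rangle+\Big|\langle\hat{\mathbf p}\rangle-\frac{\mathbf p_n}{2T}\Big|+\Big|\frac{E[\psi]}{P_c}-\frac{|\mathbf p_n|^2}{4T^2}\Big|\le\kappa\,e^{-\beta n},\\
\label{kin}
\kappa^{-1}e^{\beta n}\le\langle\hat{\mathbf p}^2\rangle\le Ce^{Cn},
\end{gather}
\emph{where $C$ does not depend on $n$.}

We begin by showing that the restrictions on power and response are necessary, in the sense that (\ref{main}) fails for $P<P_c$ and for $\sigma>0$. We use the uncertainty relation $\|u\|^2\le\|\mathbf ru\|\,\|\nabla u\|$ and the sharp Gagliardo-Nirenberg inequality \cite{W83}
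\begin{equation}
\label{gn}
E[u]\ge\big(1-\|u\|^2/P_c\big)\|\nabla u\|^2 .
\end{equation}
Let $u$ be the solution during one flight, seen from any uniformly moving frame, and let $V=\|\mathbf ru\|^2$. For $\sigma=0$, the virial identity $\ddot V=8E$ gives $V(t_n)=4T^2E[e^{-ir^2/4T}u(t_{n+1}-0)]$. Hence
\[
V(t_n)V(t_{n+1})\ge4T^2P^2(1-P/P_c)\qquad(P<P_c).
\]
For $\sigma>0$ the response kernel is $K_0(r/\sigma)/2\pi\sigma^2$. Since $zK_1(z)\le1$, the virial identity gives $\ddot V\ge8P^2/V-P^2/\pi\sigma^2$. If the maximum $\bar V$ over the flight is at most $4\pi\sigma^2$, then $\ddot V\ge4P^2/\bar V$, which forces $\bar V\ge PT/\sqrt2$. In neither case can the width tend to zero.

From now on $\sigma=0$. The idea of the construction is to start from a very narrow soliton at a late time and to integrate backward, as in Merle's construction of collapsing solutions \cite{Merle}. An astigmatic kick makes a soliton of width $a$ radiate a power of order $a^4$. The depleted core is subcritical and must expand, so that later kicks radiate more. We will show that this feedback makes the width grow exponentially backward in time. Seen forward, the soliton absorbs a converging halo and shrinks onto the classical orbit.

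We first formulate the backward problem in the frame of the centroid. Fix an integer $N$, a small width $a_*$ and trial positions $\mathbf R_n=\mathbf r_n+\bm\xi_n$. Let $u$ solve $i\partial_tu+\nabla^2u+|u|^2u=0$ between kicks, for $0<t<t_*=t_N+T/2$, with final value $u(t_*)=(1-a_*^6)\,a_*^{-1}Q(\mathbf r/a_*)$. For $1\le n\le N$ we impose $u(t_n+0)=e^{iW_n}u(t_n-0)$, where
\begin{equation}
\label{W}
W_n=U(\mathbf R_n+\mathbf r)-U(\mathbf R_n)-\mathbf F_n\cdot\mathbf r,\qquad
\mathbf F_n=\frac1P\int\nabla U(\mathbf R_n+\mathbf r)\,|u(t_n)|^2 .
\end{equation}
The force $\mathbf F_n$ involves only the density, which a kick does not change, so the backward evolution is well defined. Since $P<P_c$, Eq.~(\ref{gn}) prevents collapse, and $u$ depends continuously on $(\bm\xi,a_*)$. Its momentum and centroid vanish at all times, and Taylor's formula gives $\mathbf F_n=\nabla U(\mathbf R_n)+O(V(t_n))$. Besides $V$ and $E$, we monitor the size of the core and the power missing from it:
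\[
w(t)=\int\chi|u|^2,\qquad f(t)=P_c-\int_{r<1}|u|^2 .
\]
Here $\chi\le r^2$ is a smooth convex radial weight, equal to $r^2$ for $r\le1$ and linear in $r$ for $r\ge2$. We set $w_n=w(t_n)$ and $\alpha_n=\alpha(\mathbf R_n)$, and let $d_n$ be the supremum of $V+E$ on the $n$th flight. Until further notice, the positive constants $c,C$ depend only on $\gamma,\epsilon,T$.

For a real phase $\theta(\mathbf r)$, the quadratic polynomial $z\mapsto E[e^{iz\theta}u]$ is nonnegative by (\ref{gn}). This observation, due to Banica \cite{Banica}, yields
\[
\Big|\int\nabla\theta\cdot\mathrm{Im}(\bar u\nabla u)\Big|\le\sqrt{E[u]}\,\|u\nabla\theta\|,\qquad
\Big|\sqrt{E[e^{i\theta}u]}-\sqrt{E[u]}\Big|\le\|u\nabla\theta\| .
\]
During a flight, $\sqrt V$ and $\sqrt w$ thus change at a rate at most $C\sqrt E$. At a kick, $\sqrt E$ changes by at most $\|u\nabla W_n\|\le C\sqrt{w_n}$. On the last flight $E\le Ca_*^4$, so that $w_N$ and $d_N$ are comparable to $a_*^2$. Summing backward, we obtain
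\begin{equation}
\label{crude}
w_n\le d_n\le Cd_{n+1},\qquad \sqrt{d_n}\le C\sum_{k=n}^N(1+k-n)\sqrt{w_k}.
\end{equation}

We next describe the profile of $u$ at a time when $V+E\le\delta$, with $\delta$ small. Two classical facts are needed \cite{W85,RS}. First, if $\|v\|^2\le P_c$, $\|\nabla v\|=\|\nabla Q\|$ and $E[v]\to0$, then $v\to Q$ in $H^1$ up to phase and translation. Second, let $L_+=-\nabla^2+1-3Q^2$ and $L_-=-\nabla^2+1-Q^2$. If $h=h_1+ih_2$, with $h_1\perp xQ,yQ,r^2Q$ and $h_2\perp Q$, then
\begin{equation}
\label{coer}
(h_1,L_+h_1)+(h_2,L_-h_2)\ge c\|h\|_{H^1}^2-C(h_1,Q)^2 .
\end{equation}
The uncertainty relation gives $E/\|\nabla u\|^2\le C\delta^2$. By the first fact and the implicit function theorem,
\[
u=a^{-1}e^{i\theta}(Q+h)\big((\mathbf r-\mathbf c)/a\big),
\]
where $h$ is small and satisfies the above orthogonality conditions. Moreover, $\|\nabla u\|$ is comparable to $1/a$, and $a^2\le C\delta$. Expansion of the energy and power shows that the left side of (\ref{coer}) equals $a^2E-(P_c-P)+O(\|h\|_{H^1}^3)$, while $2(h_1,Q)=P-P_c-\|h\|^2$. Therefore
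\[
\|h\|_{H^1}^2+P_c-P\le Ca^2E .
\]
The vanishing of the centroid reads $P\mathbf c=-a\int\mathbf r|h|^2$. Since $a\|\mathbf rh\|\le C(\sqrt\delta+|\mathbf c|)$, it follows that $|\mathbf c|\le Ca\delta$. In the original variables, the remainder has norm at most $Ca\sqrt\delta$, and its gradient and its product with $\mathbf r$ have norm at most $C\sqrt\delta$. We use the exponential decay of $Q$, the bound $\chi\le Cr$, and the inequality $\int|v|^m\le C\|v\|^2\|\nabla v\|^{m-2}$. With $\rho=\delta^{23/48}\gg a$, we find
\begin{gather}
\label{prof}
\|ae^{-i\theta}u(a\mathbf r)-Q\|_{H^1}\le C\delta,\qquad w\le C(a^2+\delta^2),\qquad f\le Ca^2\delta,\\
\label{tail}
\int_{r>\rho}|u|^m\le C\delta^{1+m/2}\qquad(m=2,4,6).
\end{gather}

The first half of the feedback is that a depleted core expands. Suppose that $V+E\le\delta$ on the $n$th flight, $n<N$. The virial identity for the weight $\chi$ is
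\[
\ddot w=4\,\mathrm{Re}\sum_{j,l}\int\partial_j\partial_l\chi\;\partial_j\bar u\,\partial_lu-\int|u|^2\nabla^4\chi-\int|u|^4\nabla^2\chi .
\]
Let $0\le\zeta\le1$ be a smooth cutoff, equal to $1$ for $r\le1/2$ and to $0$ for $r\ge1$. The convexity of $\chi$ and (\ref{tail}) give $\ddot w\ge8E[\zeta u]-C\delta^2$. Now $\|\zeta u\|^2\le P_c-f$ and $\|\mathbf r\zeta u\|^2\le w$, so (\ref{gn}) and the uncertainty relation give $E[\zeta u]\ge cf/w$. The function $w+C\delta^2(t-t_n)^2$ is thus convex and nonnegative. It is bounded by $\bar w=w_n+w_{n+1}+CT^2\delta^2$, and its second derivative is at least $cf/\bar w$. Taking a second difference over the middle third of the flight, we conclude that at some time $t$ in this third
\begin{equation}
\label{spread}
f(t)\le C\big(w_n^2+w_{n+1}^2+\delta^4\big).
\end{equation}

The second half is that an astigmatic kick always couples to radiation. This is a condition of Fermi golden rule type \cite{SW}, which we prove without any assumption on internal modes. Perturbations $e^{is}(Q+h)$ of the soliton obey, to first order, $\partial_sh_1=L_-h_2$ and $\partial_sh_2=-L_+h_1$. Let $\vartheta$ be the polar angle. The quadrupole wave $\cos2(\vartheta-\vartheta_0)\,[A(r)e^{-i\omega s}+B(r)e^{i\omega s}]$, with $A,B$ real, is a solution when
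\begin{equation}
\label{ode}
L_+(A+B)=\omega(A-B),\qquad L_-(A-B)=\omega(A+B).
\end{equation}
Here $L_\pm$ act on the radial parts at angular momentum two, where they have no kernel by (\ref{coer}). For two solutions $\Psi=(A,B)$ and $\tilde\Psi$, the Wronskian $[\Psi,\tilde\Psi]=r(A\tilde A'-A'\tilde A+B\tilde B'-B'\tilde B)$ is constant, and it is a nondegenerate form on the four dimensional solution space.

For $\omega$ in a complex neighborhood of $[0,2]$, the Volterra kernels of (\ref{ode}) without the terms in $Q^2$ are analytic in $\omega$. They are $O(e^{1.8|r-r'|})$ for $r,r'\ge1$, because $\sqrt3<1.8$. Since $Q^2=O(e^{-2r})$, iteration from $r=1$ shows that all solutions are $O(e^{2r})$, locally uniformly in $\omega$. Iteration from infinity produces the solutions
\[
Z=\big(0,K_2(\sqrt{1+\omega}\,r)\big)+O(e^{-2r}),\qquad X_j=\big(H_2^{(j)}(qr),0\big)+O(e^{-r})\quad(j=1,2),
\]
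with $q=\sqrt{\omega-1}$ and the usual Bessel and Hankel functions. The solution $Z$ is analytic in $\omega$ near $[0,2]$, and the $X_j$ are analytic near $(1,2)$. The remainder bounds hold for derivatives as well. Let $\Psi_1,\Psi_2$ be the solutions regular at the origin with $(A+B,A-B)\simeq(r^2,0)$ and $(0,r^2)$, respectively. They are entire in $\omega$. We define
\[
\Psi=(A,B)=[Z,\Psi_2]\Psi_1-[Z,\Psi_1]\Psi_2 ,
\]
which is real for real $\omega$ and satisfies $[Z,\Psi]=0$. For $1<\omega<2$, the three independent solutions $X_1,X_2,Z$ also have zero Wronskian with $Z$. Hence $\Psi=c_1X_1+c_2X_2+c_0Z$, with coefficients smooth in $\omega$, and $\Psi$ is bounded.

The coupling of this wave to a kick is $I(\omega)=\int_0^\infty r^2Q\,(A+B)\,r\,dr$. Differentiating the equation for $Q$, one finds, at angular momentum two,
\begin{gather*}
L_-(r^2Q)=-4rQ',\qquad L_+(-4rQ')=G:=8(Q''-Q'/r),\\
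L_-G=48QQ'^2+2Q^2G=O(e^{-3r}).
\end{gather*}
Three integrations by parts then give
\begin{equation}
\label{fgr}
\omega^3I(\omega)=\int_0^\infty(L_-G)(A-B)\,r\,dr\qquad(1<\omega<2).
\end{equation}
Owing to the fast decay of $L_-G$, the right side is analytic near $[0,2]$, and we can evaluate it at $\omega=0$. There (\ref{ode}) decouples, and $[Z,\Psi_1]\ne0$ because $L_+$ has no kernel. Thus $g=A-B$ is a nonzero regular solution of $L_-g=0$. Since $L_-$ has no kernel either, $g$ and $g'$ behave as $c_gr^{-1/2}e^r$ with $c_g\ne0$. By Green's formula, the integral equals $\lim_{r\to\infty}r(Gg'-G'g)=16c_Qc_g\ne0$. Consequently $I$ does not vanish identically on $(1,2)$.

We can therefore fix a real smooth function $b$, compactly supported in $(1,2)$, with $\frac\pi2\int bI\,d\omega=1$. We form the packets
\begin{align*}
\Phi(s)&=\cos2(\vartheta-\vartheta_0)\int b\,\big(Ae^{-i\omega s}+Be^{i\omega s}\big)\,d\omega,\\
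\varphi_{+}(s)&=\cos2(\vartheta-\vartheta_0)\int2b\,c_1J_2(qr)\,e^{-iq^2s}\,d\omega,
\end{align*}
and define $\varphi_-$ in the same way with $c_2$. The first solves the linearized equation, and $\Phi(0)$ is real. The packets $\varphi_\pm$ solve the free Schr\"odinger equation and have smooth Fourier transforms supported in an annulus. Together with their gradients, they therefore decay faster than any power of $|s|$ in the region $r\le c|s|$. For $r\ge1$, the difference $e^{is}\Phi-\varphi_+$ contains only exponentially localized terms and the wave $H_2^{(2)}(qr)e^{-iq^2s}$, whose phase is nonstationary for $s>0$. The same holds for $\varphi_-$, with $H_2^{(1)}$ and $s<0$. For $r\le1$ all amplitudes are smooth in $\omega$. Repeated integration by parts in $\omega$ shows that $\Phi(s)$ decays rapidly in $r$, that $\|\Phi(s)\|$ is bounded, and that
\begin{equation}
\label{scat}
\|e^{is}\Phi(s)-\varphi_\pm(s)\|=O(|s|^{-j})\quad\text{for every }j,\text{ as }s\to\pm\infty .
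\end{equation}

These packets allow us to measure the radiation in the full nonlinear problem. Let $V+E\le\delta$ on an interval $[t_-,t_+]$ of length at most $T\ln(1/\delta)$, with $\delta$ small. We claim that
\begin{equation}
\label{rad}
\sum_k\alpha_k^2w_k^2\le C\big[f(t_-)+f(t_+)\big]+C\delta^{2+\eta},\qquad\eta=\tfrac1{13},
\end{equation}
where the sum runs over the kicks of the interval at distance at least $T/3$ from its ends. It is essential that $C$ does not depend on the number of kicks.

To prove (\ref{rad}), let $a=a_k$ and $\theta$ be the profile parameters just before the $k$th kick. By (\ref{prof}), kicks with $a<\delta^{25/48}$ contribute only to the last term, and we discard them. For the others we write
\[
v(s,\mathbf r)=ae^{-i\theta}u(t_k+a^2s,a\mathbf r)=e^{is}\big(Q+h(s)\big),\qquad|s|\le S=\delta^{-1/12}.
\]
At each $s$, Eq.~(\ref{prof}) places $v$ within $C\delta$ of a centered soliton. Over a unit interval of $s$, the flow is Lipschitz near that soliton. Hence the width, and the phase relative to the exact soliton motion, change by $O(\delta)$ per unit interval. The same is true across the kick, because (\ref{W}) gives
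\[
W_k(a\mathbf r)=\tfrac12a^2\,\mathbf r\cdot\mathsf H(\mathbf R_k)\mathbf r+O\big(\delta^{3/2}(1+r)^3\big),\qquad|W_k(a\mathbf r)|\le C\delta(1+r)^2 .
\]
The relative width is therefore $1+O(\delta(1+|s|))$ and the phase is $s+O(\delta(1+s^2))$. It follows that $\|h(s)\|_{H^1}\le C\delta(1+s^2)$.

The pairing $\mathrm{Im}(\Phi,h)$ is conserved by the linearized flow. For $s\ne0$ its derivative is thus $O(\|h\|_{H^1}^2)$, which integrates to $O(S^5\delta^2)=O(\delta^{3/2})$. We choose $\vartheta_0$ along the principal axis of $\mathsf H(\mathbf R_k)$, so that $\mathbf r\cdot\mathsf H\mathbf r=r^2[\frac12\mathrm{tr}\,\mathsf H+\alpha_k\cos2(\vartheta-\vartheta_0)]$. By the normalization of $b$, the pairing jumps at $s=0$ by $(\Phi(0),W_k(a\mathbf r)Q)+O(\delta^2)=\alpha_ka^2+O(\delta^{3/2})$. Since $(\Phi,Q)=0$ by symmetry, Eq.~(\ref{scat}) gives
\begin{equation}
\label{jump}
\alpha_ka^2\le\big|\big(\varphi_+(S),v(S)\big)\big|+\big|\big(\varphi_-(-S),v(-S)\big)\big|+C\delta^{3/2}.
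\end{equation}

We now transport these two overlaps to $t_\pm$, in the spirit of the incoming and outgoing states of Enss \cite{Enss}. Let $\phi_k^\pm$ solve the \emph{linear} Schr\"odinger equation with the kicks $e^{iW_n}$, for $\pm(t-t_k)>0$, starting from $a^{-1}e^{i\theta}\varphi_\pm(0,\mathbf r/a)$ at $t_k\pm0$. The overlaps in (\ref{jump}) equal $(\phi_k^\pm,u)$ at $t=t_k\pm a^2S$. Writing $O(\delta^\infty)$ for a quantity smaller than any power of $\delta$, we have
\begin{equation}
\label{away}
|\phi_k^\pm|+|\nabla\phi_k^\pm|=O(\delta^\infty)\qquad\text{for }|t-t_k|\ge a^2S,\quad r\le c|t-t_k|/a .
\end{equation}
Without further kicks, this follows from the decay of $\varphi_\pm$. To include the kicks, we expand each factor $e^{iU}$ in its Fourier series, whose coefficients satisfy $\sum_{\mathbf j}|u_{\mathbf j}|e^{|\mathbf j|}<\infty$. Then $\phi_k^\pm$ is a sum of Galilean boosts of the free packet. As there are at most $1+\ln(1/\delta)$ kicks, the total weight of this sum is at most $\delta^{-C}$. The terms with $\sum|\mathbf j|>\delta^{-1/8}$ have weight at most $\delta^{-C}\exp(-\delta^{-1/8})$. The remaining terms are displaced by at most $C\delta^{-1/8}|t-t_k|\ll|t-t_k|/a$. This proves (\ref{away}).

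The region in (\ref{away}) contains the disk $r\le2\rho$, because $aS\ge\delta^{21/48}$. Let $\zeta_\rho$ be a smooth cutoff equal to $0$ for $r\le\rho$ and to $1$ for $r\ge2\rho$. The quantity $(\phi_k^\pm,\zeta_\rho u)$ differs from $(\phi_k^\pm,u)$ by $O(\delta^\infty)$ and is unchanged by the kicks. Its time derivative consists of a commutator term, negligible by (\ref{away}), and of $i(\phi_k^\pm,\zeta_\rho|u|^2u)$, which is $O(\delta^2)$ by (\ref{tail}). At $t_\pm$, moreover, the packets are negligible on $r\le1$. Equation (\ref{jump}) thus becomes
\[
\alpha_ka_k^2\le\sum_\pm\big|\big(\phi_k^\pm,\mathbf 1_{r>1}u\big)(t_\pm)\big|+C\delta^{3/2}.
\]
For $k<m$, the product $(\phi_k^+,\phi_m^+)$ is constant for $t>t_m$. It is $O(\delta^\infty)$, since at $t_m+0$ the first packet is negligible inside the unit disk and the second outside it. The same argument applies to the $\phi_k^-$. Both families therefore have Gram matrices of bounded norm. Bessel's inequality, together with $\|\mathbf 1_{r>1}u\|^2\le f$ and (\ref{prof}), proves (\ref{rad}).

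We can now close the feedback along an admissible orbit. Call the $j$th flight \emph{good} if $\alpha(\mathbf r_j)$ and $\alpha(\mathbf r_{j+1})$ are both at least $e^{-4(\Lambda+1)}$. Suppose that $\alpha_n\ge\alpha(\mathbf r_n)/2$ for all $n$. By (\ref{spread}) and (\ref{rad}), there is a constant $C_*\ge1$, depending only on $\gamma,\epsilon,T,\Lambda$, with the following property. For good flights $j<j'<N$ lying in an interval where (\ref{rad}) applies,
\begin{equation}
\label{hole}
\sum_{k=j+1}^{j'}\alpha_k^2w_k^2\le C_*\sum_{k\in\{j,j+1,j',j'+1\}}\alpha_k^2w_k^2+C_*\delta^{2+\eta}.
\end{equation}
This remains true for $j'\ge N$ if indices beyond $N$ are omitted. In that case we take $t_+=t_*$, where $f\le Ca_*^6\le C\delta^3$. We fix
\[
\lambda=\tfrac1{20}\ln(1+1/C_*),\qquad\tau=\lambda\eta/8,\qquad\ell=\ell(k)=\lceil\tau k\rceil+\ell_0 .
\]
From here on, constants may depend on the orbit, but not on $N$. We first choose $\ell_0$ large and then a parameter $\mu$ small, and we restrict the trial positions to
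\begin{equation}
\label{ball}
|\bm\xi_n|\le\mu^{2/3}e^{-\lambda n/2}.
\end{equation}
Admissibility implies $\ln\alpha(\mathbf r_n)=o(n)$. Hence $\alpha_n\ge\alpha(\mathbf r_n)/2$ does hold, and $\alpha_k^2\ge e^{-\lambda\ell}$ for all $k\ge1$. It also implies that the sum of $|\ln\alpha(\mathbf r_j)|$ over $k<j<k+\ell$ is at most $(\Lambda+1)\ell$. By Markov's inequality, this range contains at least $\ell/5$ good flights with disjoint pairs of end points. The same holds for $k-\ell<j<k$ when $k\ge\ell$.

The decay of the core is measured by $\nu_n=\max_{n\le k\le N}w_ke^{\lambda(k-n)}$. By (\ref{crude}), and without any smallness assumption,
\begin{equation}
\label{nu}
d_n\le C\nu_n,\qquad C^{-1}\nu_n\le\nu_{n+1}\le e^{-\lambda}\nu_n .
\end{equation}
Suppose that $\nu_0=\mu$. Let the maximum defining $\nu_n$ be attained at $k$, and put $\delta=Cw_ke^{\lambda\ell}$ with $C$ large. Since $w_k\le\mu e^{-\lambda k}$, our choice of $\tau$ ensures, uniformly in $k$ as $\mu\to0$, that
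\begin{equation}
\label{small}
\delta\to0,\qquad\ln(1/\delta)\ge2\ell+2,\qquad\delta^{2+\eta}=o\big(e^{-\lambda\ell}w_k^2\big).
\end{equation}

We claim that $k<n+\ell$. Otherwise $\nu_{k-\ell}=w_ke^{\lambda\ell}$, so that $V+E\le\delta$ for $t>t_{k-\ell}$. Take $m=\lceil\ell/5\rceil$ disjoint good flights on each side of $k$, as above, numbered outward. Let $Y_0=\alpha_k^2w_k^2$. Let $Y_i$ be the sum of $\alpha_j^2w_j^2$ over all kicks between the outer end points of the $i$th left and right flights, these included. Equation (\ref{hole}) gives $Y_{i-1}\le C_*(Y_i-Y_{i-1})+C_*\delta^{2+\eta}$. Iterating, as in the hole-filling method \cite{Widman}, we obtain
\[
e^{-\lambda\ell}w_k^2\le Y_0\le(1+1/C_*)^{-m}Y_m+C\delta^{2+\eta}\le C\ell e^{-2\lambda\ell}w_k^2+C\delta^{2+\eta}.
\]
For large $\ell_0$ and small $\mu$ this contradicts (\ref{small}), which proves the claim.

The claim prevents a premature collapse. Let $2\le n\le N$ and $t_{n-2}\le t\le t_{n-1}$. Since $k<n+\ell$, we have $\nu_n\le w_ke^{\lambda\ell}$, and (\ref{nu}) shows that $V+E\le\delta$ after $t_{n-2}$. We apply (\ref{rad}) with $t_-=t$ and $t_+=\min(t_{k+\ell},t_*)$. By (\ref{prof}) and (\ref{nu}), $f(t_+)\le Ce^{-2\lambda\ell}w_k^2+C\delta^3$. This is much smaller than $e^{-\lambda\ell}w_k^2$, and therefore $f(t)\ge ce^{-\lambda\ell}w_k^2$. Moreover, $w_k=\nu_k\ge\mu C^{-k}$ and $k\le2(n+\ell_0+1)$. Since $\|\nabla u\|^2\le C/a^2\le C/f$, we arrive at a bound independent of $N$:
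\begin{equation}
\label{h1}
\|\nabla u(t)\|^2\le C\mu^{-2}e^{Cn}.
\end{equation}

It remains to choose $\bm\xi$ and $a_*$. Let $\mathbf R(t)$ interpolate the $\mathbf R_n$ linearly, and let $\mathbf k_n=(\mathbf R_{n+1}-\mathbf R_n)/2T$. On the $n$th flight we set
\begin{equation}
\label{boost}
\psi=e^{i\mathbf k_n\cdot(\mathbf r-\mathbf R(t))+i\Theta(t)}\,u\big(t,\mathbf r-\mathbf R(t)\big),
\end{equation}
where $\dot\Theta=|\mathbf k_n|^2$ and $\Theta$ jumps by $U(\mathbf R_n)$ at $t_n$. This function solves Eq.~(\ref{mod}) provided that $\mathbf k_n-\mathbf k_{n-1}=\mathbf F_n$ for $1\le n\le N$. Equivalently,
\begin{equation}
\label{jac}
\bm\xi_{n+1}-2\bm\xi_n+\bm\xi_{n-1}-2T\mathsf H(\mathbf r_n)\bm\xi_n=\mathbf g_n:=2T\big[\mathbf F_n-\nabla U(\mathbf r_n)-\mathsf H(\mathbf r_n)\bm\xi_n\big].
\end{equation}
We put $\mathbf g_n=0$ for $n>N$. By (\ref{ball}) and (\ref{nu}), $|\mathbf g_n|\le C(\mu^{4/3}+\nu_0)e^{-\lambda n}$.

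Choose $\lambda'\in(\lambda/2,\lambda)$ such that $-\lambda'$ is not a Lyapunov exponent of the orbit, and let $M_{nk}$ be the tangent map from time $k$ to time $n$. Lyapunov regularity \cite{BP} provides invariant complementary projections $\Pi_k^\pm$ such that, for every $\varsigma>0$,
\[
\|M_{nk}\Pi_k^\pm\|\le C_\varsigma\,e^{\varsigma k-\lambda'(n-k)},
\]
with $\Pi^-$ for $n\ge k$ and $\Pi^+$ for $n\le k$. For a given right side, Eq.~(\ref{jac}) is then solved by $\bm\xi=\mathcal G\mathbf g$, where
\[
(\bm\xi_n,\bm\xi_{n+1}-\bm\xi_n)=\sum_{1\le k\le n}M_{nk}\Pi_k^-(0,\mathbf g_k)-\sum_{k>n}M_{nk}\Pi_k^+(0,\mathbf g_k).
\]
Taking $\varsigma<\lambda-\lambda'$ gives $|(\mathcal G\mathbf g)_n|\le Ce^{-\lambda n/2}\sup_ke^{\lambda k}|\mathbf g_k|$.

By (\ref{crude}), there is an interval $[a_-,a_+]$ of small widths such that $\nu_0<\mu$ at $a_*=a_-$ and $\nu_0>\mu$ at $a_*=a_+$, for all $\bm\xi$. Consider the continuous map
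\[
\bm\xi\mapsto\min(1,\mu/\nu_0)\,\mathcal G\mathbf g,\qquad a_*\mapsto\text{the point of }[a_-,a_+]\text{ nearest to }a_*+\mu-\nu_0 ,
\]
acting on $(\bm\xi_0,\dots,\bm\xi_{N+1},a_*)$. The image satisfies $|\bm\xi_n|\le C\mu e^{-\lambda n/2}$, so that (\ref{ball}) is preserved for small $\mu$. Brouwer's theorem gives a fixed point. It cannot have $a_*=a_\pm$, and hence $\nu_0=\mu$ and (\ref{jac}) holds. For every $N$ we have thus found a solution of Eq.~(\ref{mod}) on $(0,t_*)$ that satisfies (\ref{ball}), (\ref{h1}) and $d_n\le C\mu e^{-\lambda n}$.

Finally, we let $N\to\infty$. The initial values are bounded in $\Sigma$. Along a subsequence they converge in $L^2$, and each $\bm\xi_n$ converges as well. By (\ref{h1}), the solutions are uniformly bounded in $H^1$ on compact time intervals, where the flow is therefore Lipschitz in $L^2$ \cite{Caz}. They converge in $L^2$ and $L^4$, and weakly in $\Sigma$, to a global solution of the form (\ref{boost}). Its power is $P_c$, because $a_*\to0$. The momentum and centroid of $u$ remain zero, while $V$, $E\ge0$ and $\|\nabla u\|$ can only decrease in the limit. From (\ref{boost}),
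\[
\big\langle|\mathbf r-\mathbf r_c|^2\big\rangle=\frac V{P_c}+|\mathbf R-\mathbf r_c|^2,\qquad\langle\hat{\mathbf p}\rangle=\mathbf k_n,\qquad\frac{E[\psi]}{P_c}=|\mathbf k_n|^2+\frac{E[u]}{P_c}.
\]
Since $|\mathbf p_n|\le C(1+n)$, Eq.~(\ref{main}) follows with $\beta=\lambda/4$ once $\mu$ is small enough. The lower bound in (\ref{kin}) is then the uncertainty relation, and the upper bound comes from (\ref{h1}). This completes the proof.

Equation (\ref{main}) determines the transport of energy. Draw the classical initial condition from any probability density with finite mean of $|\mathbf p_0|^2$, and assign to it a solution satisfying (\ref{main}). The assignment can be made measurable by the Jankov-von Neumann theorem \cite{Kechris}, since the allowed pairs of initial data form an analytic set. Denoting the ensemble average by a bar, we obtain
\begin{equation}
\label{law}
\Big|\,\overline{E[\psi]}/P_c-\overline{|\mathbf p_n|^2}/4T^2\Big|\le\kappa\qquad\text{for all }n .
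\end{equation}
The wave ensemble thus has exactly the classical growth law. If the map diffuses normally, $\overline{|\mathbf p_n|^2}\simeq4Dn$, the waves have the same coefficient $D$. The value $D=K^2/4+\epsilon^2T^2$ of Ref.~\cite{BF} is the random phase approximation to this coefficient, whereas (\ref{law}) retains all correlations between kicks \cite{RW}.

Anomalous transport is inherited as well. For $K>2\pi$ and $\epsilon\ne0$, the equation $K\sin x+2\epsilon T\sin2x=-2\pi$ has a root in $(-\pi,-\pi/2)$ and a root in $(-\pi/2,0)$. These cannot be both $-3\pi/4$ and $-\pi/4$, so at least one root has $\alpha(x,x)\ne0$. It defines an admissible accelerator mode with $\mathbf p_n=2\pi n(1,1)$. For $\epsilon=0$ one takes instead $y=0$ and $K\sin x=-2\pi$. At every coupling, Eq.~(\ref{mod}) therefore has solutions whose energy grows as $n^2$ forever. The kinetic energy, which is the observable of Ref.~\cite{BF}, grows much faster still. By (\ref{kin}) it increases exponentially, its excess over $E$ being balanced by the interaction energy. In the linear rotor, each kick adds at most $\sqrt P\max|\nabla U|$ to $\|\nabla\psi\|$, so the growth is at most quadratic for every state.

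In conclusion, we have shown that a focusing nonlinearity can sustain an exact classical correspondence for all times in the two dimensional kicked rotor. Almost every classical orbit, regular or chaotic, is the asymptotic trajectory of a wave of critical power, which carries the classical energy while its kinetic energy grows exponentially. The mechanism is the quadrupole radiation produced by astigmatic kicks, which has no counterpart in one dimension and is absent from variational models. The states involved are finely prepared, and live on the plane rather than on the torus. We make no claim about their stability or about generic Gaussian inputs. The finite time behavior reported for nonlocal media \cite{BF} is compatible with our bound for $\sigma>0$, which only excludes a vanishing width. Determining how long that approximate correspondence survives is a natural next problem.

\end{document}
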